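\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{\bf A short proof of the product theorem for\\ non-trivial cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families $\cF_1$ of $k_1$-subsets and $\cF_2$ of $k_2$-subsets of an $n$-set are cross $t$-intersecting if each member of $\cF_1$ shares at least $t$ points with each member of $\cF_2$. They are non-trivial if no $t$-set lies in all members of both. For large $n$, Cao, Lu, Lv and Wang found the non-trivial pairs maximizing $|\cF_1||\cF_2|$. We give a short self-contained proof of their theorem, with the same bound on $n$ and all cases of equality. It rests on choosing, for each family, one set of maximum weighted degree. The same choice gives a direct proof of their stability theorem for non-trivial $r$-wise $t$-intersecting families.

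\medskip
\noindent{\em AMS classification:} 05D05

\noindent{\em Key words:} non-trivial cross $t$-intersecting families; $r$-wise $t$-intersecting family; $t$-cover
\end{abstract}

\section{Introduction}

Throughout, $\binom{[n]}{k}$ is the collection of $k$-subsets of $[n]=\{1,\ldots,n\}$, and $t$ is a positive integer. A subfamily of $\binom{[n]}{k}$ is \emph{$t$-intersecting} if any two of its members share at least $t$ points. By the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, for large $n$ the members of a largest such family have $t$ points in common. The largest families without $t$ common points were found by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F} for large $n$, and by Ahlswede and Khachatrian \cite{AK} in general.

Two families $\cF\subseteq\binom{[n]}{k}$ and $\cG\subseteq\binom{[n]}{\ell}$ are \emph{cross $t$-intersecting} if $|F\cap G|\geq t$ whenever $F\in\cF$ and $G\in\cG$. They are \emph{non-trivial} if fewer than $t$ points lie in all members of $\cF\cup\cG$. For $k,\ell>t$ there are two basic constructions.

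\medskip
\noindent\textbf{Pair I.}\quad For $X\subseteq M\subseteq[n]$ with $|X|=t$ and $|M|=\ell+1$, take
$$
\left\{F\in\tbinom{[n]}{k}\mid X\subseteq F,\ |F\cap M|\geq t+1\right\}
\quad\mbox{and}\quad
\left\{G\in\tbinom{[n]}{\ell}\mid X\subseteq G\right\}\cup\tbinom{M}{\ell}.
$$

\noindent\textbf{Pair II.}\quad For $T\subseteq[n]$ with $|T|=t+1$, take
$$
\left\{F\in\tbinom{[n]}{k}\mid T\subseteq F\right\}
\quad\mbox{and}\quad
\left\{G\in\tbinom{[n]}{\ell}\mid |G\cap T|\geq t\right\}.
$$
The products of the sizes are, respectively,
\begin{align*}
g_1(k,\ell)&=\left(\binom{n-t}{k-t}-\binom{n-\ell-1}{k-t}\right)\left(\binom{n-t}{\ell-t}+t\right),\\
g_2(k,\ell)&=\binom{n-t-1}{k-t-1}\left((t+1)\binom{n-t-1}{\ell-t}+\binom{n-t-1}{\ell-t-1}\right).
\end{align*}
Our main purpose is a short proof of the following theorem of Cao, Lu, Lv and Wang.

\begin{thm}[{\cite[Theorem 1.3]{CLLW}}]\label{main}
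Let $k_1\geq k_2\geq t+1$ and
\begin{equation}\label{range}
n\geq\max\{t+1,\ k_2-t\}\cdot(t+1)(k_1-t+1)(k_2-t+1)+t+1,
\end{equation}
where $(k_1,k_2,t)\notin\{(2,2,1),(3,2,1),(4,2,1),(4,4,2)\}$. The following hold for all non-trivial cross $t$-intersecting families $\cF_1\subseteq\binom{[n]}{k_1}$ and $\cF_2\subseteq\binom{[n]}{k_2}$.
\begin{enumerate}[{\rm(i)}]
\item If $k_2\geq 2t+1$, then $|\cF_1||\cF_2|\leq g_1(k_1,k_2)$.
\item If $k_2\leq 2t$, then $|\cF_1||\cF_2|\leq g_2(k_1,k_2)$.
\end{enumerate}
Equality forces $(\cF_1,\cF_2)$ to be a Pair I in {\rm(i)} and a Pair II in {\rm(ii)}, with $(k,\ell)=(k_1,k_2)$, up to exchanging the two families when $k_1=k_2$.
\end{thm}

Smaller values of $n$ have been reached by other methods. Frankl and Kupavskii \cite{FK} treated $t=1$ and $k_1=k_2$. For $n\geq(t+1)(k_1-t+1)$, He, Li, Wu and Zhang \cite{HLWZ} ($t\geq3$) and Bao, Ji and Yu \cite{BJY} ($t=2$) showed that the maximum is attained by one of three constructions. They use shifting and generating sets, and we do not recover their range. For the related problem in which each family separately has fewer than $t$ common points, see \cite{FW,WL,WZ}.

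The proof in \cite{CLLW} passes to maximal pairs, distinguishes five cases according to their $t$-covering numbers, and compares the resulting bounds in ten lemmas. Here we choose for each family a single set of maximum weighted degree, which we call a kernel. One inequality shows that if the product is large, then the two kernels are a $t$-set and a $(t+1)$-set containing it, and the two constructions can be read off from these sets. Maximal pairs and covering numbers are not needed, and all other pairs are compared with one threshold.

The choice of a set of maximum weighted degree is borrowed from work on spread families \cite{ALWZ,KZ}. Wen and Lv \cite{WL} have combined spreadness with $t$-covers in an iterative procedure. From \cite{CLLW} we retain the extension count in the proof of Lemma~\ref{kernel} (their Lemma 3.3), the three alternatives in Step 2 of Lemma~\ref{structure} (their Lemma 3.2), and the binomial identities behind Section~\ref{ineq}. Everything we use is proved below.

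Kernels also apply to a single family. Call $\cF\subseteq\binom{[n]}{k}$ \emph{$r$-wise $t$-intersecting} if any $r$ members, not necessarily distinct, share at least $t$ points, and \emph{non-trivial} if fewer than $t$ points lie in all members. Put $d=t+r-2$. For $X\subseteq M\subseteq[n]$ and $Z\subseteq[n]$ with $|X|=d$, $|M|=k+1$ and $|Z|=d+2$, let
\begin{align*}
\cH(X,M)&=\left\{F\in\tbinom{[n]}{k}\mid X\subseteq F,\ |F\cap M|\geq d+1\right\}\cup\tbinom{M}{k},\\
\cA(Z)&=\left\{F\in\tbinom{[n]}{k}\mid |F\cap Z|\geq d+1\right\}.
\end{align*}
For $n>(d+1)(k-d+1)$, the largest non-trivial families are of these two kinds \cite[Theorem 1.1]{CLLW}; see also \cite{BL,OV}. That result is a quick consequence of \cite{AK}, and we do not revisit it. The accompanying stability theorem was derived in \cite{CLLW} from the classification in \cite{CLW}. We prove it directly.

\begin{thm}[{\cite[Theorem 1.2]{CLLW}}]\label{wise}
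Let $r\geq3$, $d=t+r-2$, $k\geq d+2$ and $n\geq\max\{\binom{d+2}{2},\frac{k-d+2}{2}\}(k-d+1)^2+d$. Let $\cF\subseteq\binom{[n]}{k}$ be non-trivial and $r$-wise $t$-intersecting, with
$$
|\cF|>\tbinom{n-d}{k-d}-\tbinom{n-k}{k-d}+d(n-k)\ \mbox{ if } k>d+2,\qquad
|\cF|\geq\tbinom{n-d}{2}-\tbinom{n-k-1}{2}+d\ \mbox{ if } k=d+2.
$$
Then $\cF$ lies in some $\cH(X,M)$, or else $k\leq 2d+2$ and $\cF$ lies in some $\cA(Z)$.
\end{thm}

Section~\ref{cross} proves Theorem~\ref{main}, with the numerical comparison of $g_1$ and $g_2$ postponed to Section~\ref{ineq}. Section~\ref{rwise}, which is not needed for Theorem~\ref{main}, proves Theorem~\ref{wise}.

\section{Non-trivial cross $t$-intersecting families}\label{cross}

For a family $\cF$ and a set $S$, put $\cF_S=\{F\in\cF\mid S\subseteq F\}$. We call $S$ a \emph{$t$-cover} of $\cF$ if it shares at least $t$ points with every member of $\cF$.

\subsection{Kernels}

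Let $\cF\subseteq\binom{[n]}{k}$ and $\cG\subseteq\binom{[n]}{\ell}$ be non-empty and cross $t$-intersecting, with $k,\ell>t$. Give each $S\subseteq[n]$ with $|S|\geq t$ the weight
$$
w(S)=(\ell-t+1)^{|S|-t}\,|\cF_S|.
$$
A \emph{kernel} of $\cF$ is a largest set among those of maximum weight. Kernels of $\cG$ are defined in the same way, with $k$ in place of $\ell$.

\begin{lemma}\label{kernel}
Let $S$ be a kernel of $\cF$. Then the following hold.
\begin{enumerate}[{\rm(i)}]
\item $S$ is a $t$-cover of $\cG$.
\item $S$ contains every point common to all members of $\cF$.
\item $|\cF|\leq\binom{|U|}{t}w(S)$ for every $t$-cover $U$ of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $|G\cap S|=t-j$ for some $G\in\cG$ and $j\geq1$. Each member of $\cF_S$ contains a $j$-subset of $G\setminus S$. The number of these subsets is
$$
\binom{\ell-t+j}{j}=\prod_{m=1}^{j}\frac{\ell-t+m}{m}\leq(\ell-t+1)^j .
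$$
So one of them, say $J$, satisfies $w(S\cup J)\geq w(S)$, against the choice of $S$.

(ii) Adding a new common point to $S$ would increase its weight.

(iii) We have $|\cF|\leq\sum_{Y\in\binom{U}{t}}|\cF_Y|$, and $|\cF_Y|=w(Y)\leq w(S)$ for each $t$-set $Y$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}\label{mainproof}

Assume $k_1\geq k_2>t$ and (\ref{range}). Write $N=n-t$, $a=k_1-t$, $b=k_2-t$ and
$$
u=\frac{(b+1)a}{N},\qquad v=\frac{(a+1)b}{N},\qquad \delta=\frac{ab}{N},\qquad L=u\left(1-\frac{\delta}{2}\right).
$$
Then $v\leq u$, and (\ref{range}) gives
\begin{equation}\label{small}
(t+1)^2u<1,\qquad (t+1)^2v<\frac{b}{b+1},\qquad (t+1)(b+1)\delta<1.
\end{equation}
For $\cF\subseteq\binom{[n]}{k}$ put $\mu(\cF)=|\cF|/\binom{N}{k-t}$. A $(t+i)$-set lies in $\binom{N-i}{k-t-i}$ sets of size $k$, so
\begin{equation}\label{star}
\mu(\cF_S)\leq\left(\frac{k-t}{N}\right)^{i}\qquad\mbox{whenever } |S|=t+i .
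\end{equation}

\begin{lemma}\label{structure}
Let $\cF_1\subseteq\binom{[n]}{k_1}$ and $\cF_2\subseteq\binom{[n]}{k_2}$ be non-trivial and cross $t$-intersecting, with $\mu(\cF_1)\mu(\cF_2)\geq L$. Then, in some order, they are subfamilies of the two families of a Pair I or a Pair II.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We determine the kernels. Let $\cF_1$ and $\cF_2$ have kernels of sizes $t+i$ and $t+j$. Each kernel is a $t$-cover of the other family, so Lemma~\ref{kernel}\,(iii) and (\ref{star}) give
$$
\mu(\cF_1)\mu(\cF_2)\leq\binom{t+j}{t}u^i\cdot\binom{t+i}{t}v^j .
$$
Raising $i$ or $j$ by one multiplies the right side by at most $(t+1)u<1$. If $i+j\geq2$, then by (\ref{small}) the right side is therefore at most
$$
\max\left\{\binom{t+2}{2}u^2,\ (t+1)^2uv\right\}<u\cdot\max\left\{\frac34,\ \frac{b}{b+1}\right\}<L,
$$
where the last step uses $\frac{\delta}{2}<\frac{1}{4(b+1)}$. Hence $i+j\leq1$.

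Rename the families as $\cF\subseteq\binom{[n]}{t+\alpha}$ and $\cG\subseteq\binom{[n]}{t+\beta}$, where $\{\alpha,\beta\}=\{a,b\}$, so that the kernel $X$ of $\cG$ has size $t$. The kernel $T$ of $\cF$ has size at most $t+1$. By Lemma~\ref{kernel}\,(i) and (ii), every member of $\cF$ contains $X$, and so $X\subseteq T$. Since $T$ is a $t$-cover of $\cG$, non-triviality rules out $T=X$. Thus $T=X\cup\{y\}$ with $y\notin X$.

\medskip
\textbf{Step 2.} We determine the families. A member of $\cG$ not containing $X$ has the form $(T\setminus\{x\})\cup B$, where $x\in X$ and $B$ is a $\beta$-subset of $[n]\setminus T$. Let $\cB$ be the family of all $B$ that occur. It is non-empty by non-triviality, and cross $t$-intersection shows that
\begin{equation}\label{meet}
\mbox{every $F\in\cF$ meets $B\cup\{y\}$ for every $B\in\cB$.}
\end{equation}
If all members of $\cF$ contain $y$, then $(\cF,\cG)$ lies in the Pair II given by $T$. If $\cB=\{B\}$, then it lies in the Pair I given by $X$ and $M=T\cup B$. Suppose that neither happens.

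Take $F_0\in\cF$ with $y\notin F_0$. By (\ref{meet}), every member of $\cB$ meets the $\alpha$-set $F_0\setminus X$. So $|\cB|\leq\alpha\binom{N-1}{\beta-1}=\delta\binom{N}{\beta}$, and
$$
\mu(\cG)\leq1+t\delta .
$$
Next take distinct $B,B'\in\cB$ and $z\in B\setminus B'$. By (\ref{meet}), a member of $\cF$ contains, besides $X$, either one of the $\beta$ points of $(B\setminus\{z\})\cup\{y\}$, or both $z$ and one of the $\beta$ points of $B'$. Hence, by (\ref{star}),
$$
\mu(\cF)\leq\beta\cdot\frac{\alpha}{N}+\beta\left(\frac{\alpha}{N}\right)^2\leq\delta\left(1+\frac aN\right)=\frac aN(b+\delta).
$$
These two bounds and (\ref{small}) give
$$
L-\mu(\cF)\mu(\cG)\geq\frac aN\left(1-\delta\left(tb+t\delta+\frac{b+1}{2}+1\right)\right)\geq\frac aN\bigl(1-\delta(t+1)(b+1)\bigr)>0,
$$
a contradiction.
\end{proof}

\noindent\textbf{The proof of Theorem~\ref{main}.}\quad
Let $g$ be the asserted bound. By Lemma~\ref{compare}, $g$ is the larger of the distinct numbers $g_1(k_1,k_2)$ and $g_2(k_1,k_2)$, and $g>L\binom Na\binom Nb$. Suppose that $|\cF_1||\cF_2|\geq g$. By Lemma~\ref{structure}, the families lie in a Pair I or II with $\{k,\ell\}=\{k_1,k_2\}$. By Lemma~\ref{order}, the product of the sizes in that pair is at most $g$, with equality only if the pair is of the asserted kind and $(k,\ell)=(k_1,k_2)$. So $|\cF_1||\cF_2|=g$, and the two families are exactly those of such a pair. \qed

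\section{Non-trivial $r$-wise $t$-intersecting families}\label{rwise}

\noindent\textbf{The proof of Theorem~\ref{wise}.}\quad
In this section only, let $N=n-d$, $a=k-d\geq2$ and $\lambda=\max\{\binom{d+2}{2},\frac{a+2}{2}\}$, so that $N\geq\lambda(a+1)^2$ and $\lambda\geq d+2$. Put
$$
P=\binom{N-1}{a-1},\qquad Q=\binom{N-2}{a-2},\qquad e=\binom Na-\binom{N-a}{a}.
$$
From $(a-1)P=(N-1)Q$ we get $P\geq\lambda(a+3)Q>\bigl(\binom a2+1\bigr)Q$. The number $e$ counts the $k$-sets that contain a given $d$-set and meet a given $a$-set disjoint from it. By the hypothesis and inclusion--exclusion,
\begin{equation}\label{large}
|\cF|>e\geq aP-\binom a2Q>(a-1)P+Q=NQ .
\end{equation}

We first recall the reduction in \cite[Corollary 2.3]{CLLW}. By non-triviality, any set of size at least $t$ becomes smaller when intersected with a suitable member of $\cF$. By downward induction, any $j\leq r$ members therefore share at least $t+r-j$ points. In particular, two members share at least $d$ points and three share at least $d-1$.

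Apply Lemma~\ref{kernel} with $\cG=\cF$ and with $d$ in place of $t$. A kernel $S$, of size $d+i$ say, is a $d$-cover of $\cF$, and
$$
|\cF|\leq\binom{d+i}{d}(a+1)^i\binom{N-i}{a-i}.
$$
This bound decreases with $i$, because $(d+1)(a+1)a<N$, and at $i=2$ it is at most $NQ$. So $i\leq1$ by (\ref{large}), and $i=1$ by non-triviality.

For $x\in S$ let $\cB_x=\{F\setminus S\mid F\in\cF,\ x\notin F\}$, a family of $a$-sets. At most $t-1\leq d-2$ of these $d+1$ families are empty. By the reduction, sets taken one each from two or three of them have a common point. Choose $x$ with $|\cB_x|$ maximum, and put $X=S\setminus\{x\}$ and $\cB=\bigcup_{y\in X}\cB_y$. Then $|\cF|\leq|\cF_X|+d|\cB|$, and each member of $\cF_X$ meets $B\cup\{x\}$ for every $B\in\cB$.

If $\cB=\{B\}$, then $\cF\subseteq\cH(X,S\cup B)$. If a point $z$ lies in all members of $\cB_x\cup\cB$, then $\cF\subseteq\cA(S\cup\{z\})$; here $(a-1)P<|\cF|\leq(d+2)P$, so $k\leq2d+2$. Suppose that neither happens.

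Then there are distinct $y,y'\in X$ and distinct sets $B\in\cB_y$, $B'\in\cB_{y'}$. Choose an $(a-1)$-set $D$ with $B\cap B'\subseteq D\subseteq B$. Every member of $\cB_x$ meets $D$. So $\cF_X$ lies in the family $\cE$ of the $e$ sets of size $k$ that contain $X$ and meet $D\cup\{x\}$. Let $K\subseteq D$ be the intersection of all members of $\cB$.

\medskip
\noindent\textbf{Case 1.} $K=D$. Then $|\cB|\leq N-a$ and $|\cF|\leq e+d(n-k)$, so the hypothesis forces $a=2$. The single point of $D$ now lies in all members of $\cB_x\cup\cB$, a contradiction.

\medskip
\noindent\textbf{Case 2.} $K=\emptyset$. For each $z\in D$ fix a member of $\cB$ avoiding $z$. A member of $\cB_x$ contains some $z\in D$ and meets the set fixed for $z$, so $|\cB_x|\leq(a-1)aQ$. As $N-1\geq(d+2)a(a-1)$, we get
$|\cF|\leq P+(d+1)a(a-1)Q\leq aP-\binom a2Q$, contrary to (\ref{large}).

\medskip
\noindent\textbf{Case 3.} $\emptyset\neq K\neq D$. Fix a point of $K$. Some member of $\cB_x$ avoids it and meets every member of $\cB$, so $|\cB|\leq aQ$. Now take $z\in D\setminus K$ and $B''\in\cB$ avoiding $z$. Of the $P$ members of $\cE$ containing $z$, at most $(a+1)Q$ meet $B''\cup\{x\}$, and the others are not in $\cF$. Hence $|\cF|\leq e-P+(a+1)Q+daQ<e$, contrary to (\ref{large}). \qed

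\section{Some inequalities}\label{ineq}

We return to the hypotheses of Theorem~\ref{main} and the notation of Subsection~\ref{mainproof}, and write $\tilde g_i=g_i/\bigl(\binom Na\binom Nb\bigr)$. For $(k,\ell)=(t+\alpha,t+\beta)$ with $\{\alpha,\beta\}=\{a,b\}$, the definitions give
\begin{equation}\label{norm}
\tilde g_1(k,\ell)=\left(1-\frac{c}{N-\beta}\right)\left(1+\frac{t}{\binom N\beta}\right),\qquad
\tilde g_2(k,\ell)=\frac{(t+1)\alpha-t\delta}{N},
\end{equation}
where $c=\frac{(N-a)!\,(N-b)!}{N!\,(N-a-b-1)!}$.

\begin{lemma}\label{order}
If $k_1>k_2$, then $g_i(k_1,k_2)>g_i(k_2,k_1)$ for $i=1,2$.
\end{lemma}

\begin{proof}
We have $b<a<N/2$. So in (\ref{norm}), the two positive factors of $\tilde g_1$, and also $\tilde g_2$, are larger for $(\alpha,\beta)=(a,b)$ than for $(\alpha,\beta)=(b,a)$.
\end{proof}

\begin{lemma}\label{compare}
At $(k,\ell)=(k_1,k_2)$ we have $\tilde g_1>L$. Moreover, $\tilde g_1>\tilde g_2$ if $b>t$, and $\tilde g_1<\tilde g_2$ if $b\leq t$.
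\end{lemma}

\begin{proof}
Let $\rho_i=\binom{N-1-i}{a-1}/\binom{N-1}{a-1}$ and $\sigma=\rho_0+\cdots+\rho_b$. Since $\binom Na-\binom{N-b-1}{a}=\sum_{i=0}^b\binom{N-1-i}{a-1}$,
$$
\tilde g_1=\frac aN\,\sigma\left(1+\frac{t}{\binom Nb}\right),\qquad
\tilde g_2=\frac aN\left(t+1-\frac{tb}{N}\right).
$$
Now $\rho_i$ is the probability that a random $(a-1)$-subset of an $(N-1)$-set avoids $i$ given points. Thus
$$
1-iq\leq\rho_i\leq(1-q)^i,\qquad\mbox{where } q=\frac{a-1}{N-1}\leq\frac aN<\frac18 .
$$
Summing gives $b+1\geq\sigma\geq(b+1)(1-\delta/2)>b$. This proves that $\tilde g_1>L$, and that $\tilde g_1>\tilde g_2$ if $b\geq t+1$.

The inequality $\tilde g_1<\tilde g_2$ is equivalent to
\begin{equation}\label{goal}
N(t+1-\sigma)>tb+\frac{t\sigma N}{\binom Nb}.
\end{equation}
If $b<t$, the left side is at least $N$ and the right side is at most $t(2b+1)<N$.

Let $b=t$. The hypothesis on $(k_1,k_2,t)$ says that $a\geq4$ if $t=1$ and $a\geq3$ if $t=2$; also $a\geq t$. Using $\rho_1=1-q$ and $\rho_i\leq(1-q)^2$ for $i\geq2$, we get
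$$
N(t+1-\sigma)\geq Nq\bigl(1+(t-1)(2-q)\bigr)>R,\qquad\mbox{where } R=\frac{(a-1)(15t-7)}{8}.
$$
If $t=1$, the right side of (\ref{goal}) is $1+\sigma\leq3\leq R$. If $t\geq2$, it is at most $t^2+\frac{2t(t+1)}{N-1}<t^2+\frac12$, because $N-1\geq(t+1)^4$. Finally, $R\geq\frac{23}{4}>t^2+\frac12$ for $t=2$, and for $t\geq3$,
\[
R\geq\frac{(t-1)(15t-7)}{8}=t^2+\frac12+\frac{(t-3)(7t-1)}{8}\geq t^2+\frac12 .\qedhere
\]
\end{proof}

\begin{rem}
The four triples were excluded only to obtain (\ref{goal}), and for them the reverse strict inequality holds. Indeed, if $b=t=1$ and $a\leq3$, the two sides are $a-1+q$ and $3-q$. If $a=b=t=2$, the left side is $3+3q<4=tb$. So for these triples, under (\ref{range}), the conclusion of Theorem~\ref{main}\,(i) holds together with its case of equality.
\end{rem}

\end{document}
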